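\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Ca}{2^{\omega}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\boldsymbol{S}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Three-Element Basis Problem for Borel Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider regular topological spaces with a Borel base, and solve
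Gruenhage's basis problem for them: every uncountable such space contains
the Cantor set, the Sorgenfrey line, or a discrete space of cardinality
continuum. The last two are the only obstructions to having a countable
network. There are no S-spaces or L-spaces with a Borel base, and Fremlin's
problem on two-to-one maps has a positive answer in this class, even without
compactness. Under determinacy, the basis theorem holds in $L(\R)$ for all
regular spaces, with ``uncountable'' in place of ``of cardinality continuum''.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine which uncountable spaces are unavoidable inside
a regular space whose topology is Borel, and describe what happens when some
of them are absent.

We say that a space has a \emph{Borel base} if its points, and the members of
some base, can be parametrized by Polish spaces so that membership becomes a
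Borel relation (Definition \ref{def:base}). Regular spaces are Hausdorff
throughout, and $\cc$ is the cardinality of the continuum.

Gruenhage's basis problem asks whether every uncountable regular space has an
uncountable subspace which is discrete, or embeds in the real line, or embeds
in the Sorgenfrey line; see \cite{Gr89,Gr90,GM}. It is closely tied to the S- and
L-space problems, which compare hereditary separability with the hereditary
Lindel\"of property, and to Fremlin's question whether every perfectly normal
compact space has a continuous, at most two-to-one map onto a metric space.
The Continuum Hypothesis gives counterexamples, so these were posed as
consistency questions. Moore's L-space \cite{Moore} refutes the unrestricted
basis statement in ZFC, and in \cite{GM} the problem is restated for first
countable spaces. We address the definable form of these problems, taken up
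for o-minimal structures in \cite{AGT}: can a counterexample be given
explicitly?

The answer, which combines Theorems \ref{thm:basis}, \ref{thm:SL},
\ref{thm:two} and \ref{thm:network}, is proved in ZFC:

\begin{mainthm}
Let $X$ be a regular space with a Borel base.
\begin{enumerate}
\item If $X$ is uncountable, then it contains a copy of the Cantor set, a copy
of the Sorgenfrey line, or a discrete subspace of cardinality $\cc$.
\item $X$ is hereditarily Lindel\"of if and only if it is hereditarily
separable, if and only if it has no discrete subspace of cardinality $\cc$.
\item If the conditions in (2) hold, then there is a continuous, at most
two-to-one map from $X$ onto a separable metric space.
\item $X$ has a countable network if and only if it contains neither a copy of
the Sorgenfrey line nor a discrete subspace of cardinality $\cc$.
\end{enumerate}
\end{mainthm}

\noindent\emph{Note: We also prove that if $V=L(\R)$ and the Axiom of
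Determinacy holds, then the basis statement is true of all regular spaces
(Theorem \ref{thm:AD}). We do not decide the consistency questions about
arbitrary spaces in models of ZFC.}

\medskip

Three earlier results are closest to ours. Gruenhage \cite{Gr89} proved an
analogue of (4) for cometrizable spaces under the Proper Forcing Axiom, and
Todor\v{c}evi\'c \cite{To89} derived it from the Open Coloring Axiom.
Todor\v{c}evi\'c \cite{To99} proved analogues of (3) and (4) for compact sets
of functions of the first Baire class. And\'ujar Guerrero and Thomas
\cite{AGT} proved the basis statement for $T_1$ spaces definable in o-minimal
expansions of $(\R,<)$, and Fremlin's statement for one-dimensional spaces
definable in o-minimal expansions of the real field. The Main theorem assumes
no cometrizability, compactness, first countability or o-minimality. For the
related theory of Borel orders, see \cite{HMS}.

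Our main tool comes from Peterzil and Rosel \cite{PR}. They compare a
definable topology with the Euclidean one through the \emph{shadows} of a
point $a$, the points at which every neighborhood of $a$ accumulates in the
Euclidean sense. The closure of an interval contains every point with a shadow
in it, and they play this fact against regularity. We do the same, taking
accumulation and genericity in the sense of Baire category. This yields
Proposition \ref{prop:transfer}, which passes information from generic pairs
of parameters to pairs that differ in finitely many places, and on which
(2)--(4) all rest. The scheme of pulling a relation back to the Cantor set and
then arguing by category is that of \cite{KST} and \cite{Miller}.

\section{Basic definitions}

\begin{defn}\label{def:base}
A topological space $X$ \emph{has a Borel base} if there are Polish spaces $Y$
and $B$, a surjection $\pi:Y\to X$, and a base $\{U_b:b\in B\}$ for $X$, such
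that
\[
Z=\{(p,b)\in Y\times B:\pi(p)\in U_b\}
\]
is a Borel set. We call the sets $U_b$ \emph{basic}.
\end{defn}

The map $\pi$ need not be injective or continuous. It is enough to parametrize
a subbase, since we can pass to finite sequences of parameters. Here are some
spaces with a Borel base.
\begin{enumerate}
\item Polish spaces, and the discrete space of cardinality $\cc$.
\item The Sorgenfrey line, that is, $\R$ with the base of intervals $[a,b)$.
\item A Polish space retopologized by a Borel metric, or by a Borel linear
order. The split interval $[0,1]\times\{0,1\}$, ordered lexicographically, is
of this kind.
\item The set of functions $\{F(p,\cdot):p\in Y\}$ with the topology of
pointwise convergence, where $Y,T$ are Polish and $F:Y\times T\to\R$ is Borel.
\item Any space with a uniformly definable base in a structure whose universe
is Polish and whose definable sets are Borel. This covers definable topologies
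of every dimension in o-minimal expansions of $(\R,<)$, and in $\mathbb{Q}_p$.
\item Countable products of spaces with a Borel base.
\end{enumerate}

A \emph{network} for $X$ is a family of arbitrary subsets of $X$ such that
every open set is a union of some of them. A space is \emph{cometrizable} if it
has a coarser separable metrizable topology whose closed sets include a
neighborhood base at each point. For comparison we state two of the theorems
mentioned above; neither is used below.

\begin{thm}[Gruenhage \cite{Gr89}]
Assume the Proper Forcing Axiom. If no uncountable subspace of a cometrizable
space $X$ is discrete or embeds in the Sorgenfrey line, then $X$ has a
countable network.
\end{thm}

\begin{thm}[Todor\v{c}evi\'c \cite{To99}]
Let $K$ be a pointwise compact set of functions of the first Baire class on a
Polish space. If $K$ has no uncountable discrete subspace, then it has a
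continuous, at most two-to-one map onto a compact metric space.
\end{thm}

\begin{rem*}
The product of the split interval and of $\ell^2$ with its weak topology has a
Borel base, and is outside the scope of both theorems. It is not cometrizable,
since it contains a non-metrizable compact set. It does not embed in a set $K$
as above, since closures in $K$ are determined by sequences \cite{BFT}.
\end{rem*}

We order $\Ca$ lexicographically. A \emph{cylinder} is a set
$[s]=\{sz:z\in\Ca\}$, where $s$ is a finite binary sequence and $sz$ denotes
concatenation. The letters $I,K$ stand for cylinders. ``Almost all'' means
``all but a meager set of''. For $R\subseteq\Ca\times\Ca$ we write
$R^{-1}=\{(v,u):(u,v)\in R\}$.

The following can be found in \cite{Kechris}: see 8.41 for (1), 16.1 for (2),
and 18.1, 21.6 and 8.38 for (3).

\begin{fact}\label{fact:cat}
Let $T$ be a Polish space.
\begin{enumerate}
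\item (Kuratowski--Ulam) A set $R\subseteq\Ca\times\Ca$ with the Baire property
is meager if and only if its section $R_u$ is meager for almost all $u$.
\item If $A\subseteq T\times\Ca$ is Borel and $I$ is a cylinder, then
$\{t\in T:A_t\cap I\text{ is meager}\}$ is Borel.
\item If $A\subseteq\Ca\times T$ is Borel, then its projection $D\subseteq\Ca$
has the Baire property. Moreover, $A$ contains the graph of a Borel map defined
on a Borel set $G\subseteq D$ with $D\setminus G$ meager.
\end{enumerate}
\end{fact}

\begin{fact}[Silver \cite{Silver}]\label{fact:silver}
If a coanalytic equivalence relation on a Polish space has uncountably many
classes, then there is a Cantor set of pairwise inequivalent points.
\end{fact}

Fix sequences $s_n\in2^n$ such that every finite binary sequence is extended by
some $s_n$.

\begin{fact}[Kechris--Solecki--Todor\v{c}evi\'c {\cite[Theorem 6.3]{KST}}]
\label{fact:G0}
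Given a Borel graph on a Polish space $T$, either $T$ is a union of countably
many independent Borel sets, or there is a continuous $h:\Ca\to T$ such that
$h(s_n0z)$ is adjacent to $h(s_n1z)$ for all $n$ and all $z\in\Ca$.
\end{fact}

We finish this section with two ways of producing maps on $\Ca$. The first is
the classical construction of Mycielski and Galvin (see
\cite[\S19]{Kechris}).

\begin{lem}\label{lem:fusion}
Let $R\subseteq\Ca\times\Ca$ have the Baire property, and let $K$ be a cylinder.
Assume that $R\cap(I\times I)$ is non-meager for every cylinder $I\subseteq K$.
Then there is a continuous injection $\varphi:\Ca\to K$ such that
$(\varphi(u),\varphi(v))\in R$ whenever $u<v$.
\end{lem}

\begin{proof}
We choose cylinders $I_s$, starting with $I_{\emptyset}=K$. Suppose this has
been done for $|s|\leq n$. For each $s\in2^n$ choose disjoint cylinders
$J_{s0},J_{s1}\subseteq I_s$ such that $R$ is comeager in
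$J_{s0}\times J_{s1}$. Fix a decreasing sequence $(O_{s,k})_k$ of dense open
subsets of this product whose intersection lies in $R$. In finitely many steps,
shrink the $J_t$, $t\in2^{n+1}$, to cylinders $I_t$ such that
$I_t\times I_{t'}\subseteq O_{s,n}$ whenever $|s|\leq n$, $t$ extends $s0$ and
$t'$ extends $s1$. Let $\varphi(u)$ be the unique point of
$\bigcap_nI_{u|n}$.
\end{proof}

In particular, a set $H$ which is comeager in a cylinder contains the range of
a continuous strictly increasing map on $\Ca$: take
$R=\{(u,v)\in H^2:u<v\}$.

The second lemma turns a chain of length $\omega_1$ into a homomorphic image of
the order $<_0$ which appears in Kanovei's work on Borel orders
\cite{Kanovei}. We give a direct proof.

\begin{lem}\label{lem:chain}
Let $T$ be Polish and $R\subseteq T^2$ Borel. Assume that there are
$p_\alpha\in T$, $\alpha<\omega_1$, with $(p_\alpha,p_\beta)\in R$ whenever
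$\alpha<\beta$. Then there is a continuous $h:\Ca\to T$ such that
\[
(h(s0z),h(t1z))\in R\quad\text{whenever }|s|=|t|\text{ and }z\in\Ca.
\]
\end{lem}

\begin{proof}
Let $\psi:\omega^\omega\to T^2$ be continuous with range $R$. For
$\alpha<\beta$ choose $w(\alpha,\beta)\in\omega^\omega$ which $\psi$ sends to
$(p_\alpha,p_\beta)$. Fix complete metrics on $T$ and $\omega^\omega$.

For distinct $r,r'\in2^n$, write $r\prec r'$ if $r$ has the digit $0$ at the
last place where they differ. This is a linear order. Call a set $\Phi$ of
strictly increasing maps $f:(2^n,\prec)\to\omega_1$ \emph{large} if the least
values of its members are unbounded in $\omega_1$. If a large set is split into
countably many parts, then one part is large.

We choose large sets $\Phi_n$ of maps on $2^n$ such that:
\begin{enumerate}
\item[(i)] if $f\in\Phi_{n+1}$, then $r\mapsto f(r0)$ and $r\mapsto f(r1)$
belong to $\Phi_n$;
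\item[(ii)] the sets
\[
A_r=\{p_{f(r)}:f\in\Phi_n\},\qquad
W_{r,r'}=\{w(f(r),f(r')):f\in\Phi_n\}
\]
have diameter at most $2^{-n}$, for all $r\in2^n$ and all $r\prec r'$ in $2^n$,
respectively.
\end{enumerate}
The set of all maps on $2^0$ is large. Given $\Phi_n$, the set of all strictly
increasing maps satisfying (i) is large: any $f_0\in\Phi_n$ can be joined with
some $f_1\in\Phi_n$ whose values all exceed those of $f_0$. At each stage,
separability lets us split the set into countably many parts which satisfy
(ii), and we keep a large part.

By (i), $A_{ri}\subseteq A_r$ and $W_{ri,r'i}\subseteq W_{r,r'}$ for $i=0,1$.
Let $h(u)$ be the point common to the closures of the sets $A_{u|n}$. By (ii),
$h$ is continuous. Let $u=s0z$ and $v=t1z$ with $|s|=|t|$. For $n>|s|$ we have
$u|n\prec v|n$, and the sets $W_{u|n,v|n}$ decrease, so their closures have a
common point $w$. Since $\psi(W_{u|n,v|n})\subseteq A_{u|n}\times A_{v|n}$, we
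get $(h(u),h(v))=\psi(w)\in R$.
\end{proof}

\section{Towards the main results}

Except in Subsections \ref{sub:AD}--\ref{sub:final}, \textbf{we fix a regular
space $\boldsymbol{X}$ with a Borel base, together with
$\boldsymbol{Y,B,\pi,Z}$ as in Definition \ref{def:base}.} Closure in $X$ is
denoted by $\cl$. We give $Z$ a Polish topology with the same Borel sets
\cite[13.1]{Kechris}.

\begin{defn}
A \emph{Cantor family} is a map $x:\Ca\to X$, $u\mapsto x_u$, of the form
$\pi\circ h$ with $h:\Ca\to Y$ Borel. It need not be injective. A
\emph{subfamily} of $x$ is a family $x\circ\varphi$, where
$\varphi:\Ca\to\Ca$ is continuous and strictly increasing.

A \emph{selector} for $x$ on a cylinder $K$ is a Borel map $b$, from a comeager
Borel subset of $K$ into $B$, such that $x_u\in U_{b(u)}$ for all
$u\in\dom b$. If $K$ is not mentioned then $K=\Ca$. We associate to $b$ the
Borel relation
\[
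R_b=\{(u,v):u\in\dom b,\ x_v\in U_{b(u)}\}.
\]
\end{defn}

Note that the two coordinates of a continuous map $\Ca\to Z$ give a Cantor
family and an everywhere defined selector for it.

\subsection{Shadows in a Cantor family}

Fix a Cantor family $x$. For $A\subseteq\Ca$, let $\cl^*(A)$ be the set of all
$v$ such that $A\cap I$ is non-meager for every cylinder $I\ni v$. We use the
definition of \cite[Section 3.1]{PR}, with $\cl^*$ in place of Euclidean
closure.

\begin{defn}
The set of \emph{shadows} of $a\in X$ in the family $x$ is
\[
\Sh(a)=\bigcap\{\cl^*(x^{-1}(U)):U\text{ a basic neighborhood of }a\}.
\]
\end{defn}

\begin{example}
Let $X=\Ca\times\{0,1\}$ with the lexicographic order topology, and let
$x_u=(u,1)$. If $u$ is not eventually constant, then
$\Sh((u,0))=\Sh((u,1))=\{u\}$. On the other hand, if $X$ is discrete and $x$ is
injective, then no point has a shadow.
\end{example}

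\begin{lem}\label{lem:closure}
Let $U\subseteq X$, and let $J\subseteq\Ca$ be an open set in which $x^{-1}(U)$
is comeager. If $a\in X$ has a shadow in $J$, then $a\in\cl(U)$.
\end{lem}

\begin{proof}
If $V$ is a basic neighborhood of $a$, then $x^{-1}(V)\cap J$ is non-meager. It
therefore meets $x^{-1}(U)$, and so $V$ meets $U$.
\end{proof}

\subsection{Generic points and their shadows}

In this subsection we assume:
\begin{equation}\tag{$\dagger$}\label{dag}
X\text{ has no discrete subspace of cardinality }\cc.
\end{equation}

\begin{lem}\label{lem:compare}
If $b$ is a selector for $x$ on $K$, then there is a cylinder $I\subseteq K$
such that $R_b\cup R_b^{-1}$ is comeager in $I\times I$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{lem:fusion} applies to
$(\dom b)^2\setminus(R_b\cup R_b^{-1})$. It gives $\varphi:\Ca\to\dom b$ such
that $x_{\varphi(v)}\notin U_{b(\varphi(u))}$ whenever $u\neq v$. The points
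$x_{\varphi(u)}$ are then distinct and form a discrete subspace, contrary to
\eqref{dag}.
\end{proof}

\begin{lem}\label{lem:self}
For almost all $u$ we have $u\in\Sh(x_u)$.
\end{lem}

\begin{proof}
The set of $u$ with $u\notin\Sh(x_u)$ is the union, over all cylinders $I$, of
the sets
\[
D_I=\{u\in I:\text{for some }b\in B,\ x_u\in U_b\text{ and }
x^{-1}(U_b)\cap I\text{ is meager}\}.
\]
Suppose that some $D_I$ is non-meager. By Fact \ref{fact:cat}(2) and (3), there
are a cylinder $K\subseteq I$ and a selector $b$ on $K$ such that
$x^{-1}(U_{b(u)})\cap I$ is meager for all $u\in\dom b$. By the
Kuratowski--Ulam theorem $R_b$ is meager in $K\times K$, and hence so is
$R_b^{-1}$. This contradicts Lemma \ref{lem:compare}.
\end{proof}

Fact \ref{fact:G0} and Lemma \ref{lem:chain} only control pairs of the form
$(sz,tz)$, and these form a meager set. Shadows and regularity connect them
with generic pairs, at the price of shrinking the neighborhoods.

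\begin{prop}\label{prop:transfer}
For every selector $b$ for $x$ there is a selector $c$ for $x$ with the
following property. Whenever $|s|=|t|$ and $R_c$ is comeager in
$[s]\times[t]$, we have $(sz,tz)\in R_b$ for almost all $z$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:self} there is a comeager Borel set $G\subseteq\dom b$ such
that $u\in\Sh(x_u)$ for all $u\in G$. The maps which change finitely many
prescribed digits form a countable group of homeomorphisms of $\Ca$. So we may
assume that $G$ is invariant under them.

Let $A$ be the set of $(u,c)\in G\times B$ such that $x_u\in U_c$ and, whenever
$u=sz$ and $|t|=|s|$,
\[
x^{-1}(U_c)\text{ is comeager in }[t]\ \Longrightarrow\ x_{tz}\in U_{b(u)}.
\]
There are only countably many pairs $(s,t)$, so $A$ is Borel by Fact
\ref{fact:cat}(2).

We claim that $A$ projects onto $G$. Given $u\in G$, regularity provides $c$
with $x_u\in U_c$ and $\cl(U_c)\subseteq U_{b(u)}$. Suppose that $u=sz$,
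$|t|=|s|$, and $x^{-1}(U_c)$ is comeager in $[t]$. Since $tz\in G$, the point
$x_{tz}$ has the shadow $tz\in[t]$. By Lemma \ref{lem:closure},
$x_{tz}\in\cl(U_c)\subseteq U_{b(u)}$. Thus $(u,c)\in A$.

By Fact \ref{fact:cat}(3), $A$ contains the graph of a selector $c$. If $R_c$
is comeager in $[s]\times[t]$ then, by Kuratowski--Ulam,
$x^{-1}(U_{c(sz)})$ is comeager in $[t]$ for almost all $z$. For these $z$ the
definition of $A$ gives $(sz,tz)\in R_b$.
\end{proof}

\begin{rem*}
We do not assume that the relation $\cl(U_c)\subseteq U_b$ is Borel, and the
selector $c$ is not claimed to satisfy it. Only its Borel consequence $A$ is
uniformized.
\end{rem*}

\subsection{The two sides of a point}\label{sub:sides}

We no longer assume \eqref{dag}. The following terms are adapted from
\cite{PR}.

\begin{defn}
The point $x_u$ \emph{inhabits the right side} of $u$ if for every basic
neighborhood $U$ of $x_u$ there is a cylinder $I\ni u$ such that $x^{-1}(U)$ is
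comeager in the open set $\{v\in I:v>u\}$.

The family $x$ is \emph{right-closed} if every $x_u$ has a neighborhood which
contains no $x_v$ with $v>u$.

Reversing the order gives the notions of \emph{inhabiting the left side} and of
a \emph{left-closed} family.
\end{defn}

A left-closed or right-closed family is injective, and each of these properties
passes to subfamilies. A family with both properties enumerates a discrete
subspace. The next two lemmas also hold with the order reversed.

\begin{lem}\label{lem:sides}
Either $x_u$ inhabits the right side of $u$ for almost all $u$, or $x$ has a
right-closed subfamily.
\end{lem}

\begin{proof}
Let $A$ be the set of $(u,b)$ such that $x_u\in U_b$ and, for every cylinder
$I\ni u$, the set $\{v\in I:v>u,\ x_v\notin U_b\}$ is non-meager. It is Borel by
Fact \ref{fact:cat}(2). If the first alternative fails, then the projection of
$A$ is non-meager. By Fact \ref{fact:cat}(3), $A$ then contains the graph of a
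selector $b$ on some cylinder $K$. By Kuratowski--Ulam,
\[
R=\{(u,v):u\in\dom b,\ u<v,\ x_v\notin U_{b(u)}\}
\]
is non-meager in $I\times I$ for every cylinder $I\subseteq K$. The map
$\varphi$ given by Lemma \ref{lem:fusion} is strictly increasing, and
$x\circ\varphi$ is right-closed.
\end{proof}

\begin{lem}\label{lem:rightcont}
Let $G$ be the set of all $u$, not eventually constant, such that $x_u$ inhabits
the right side of $u$. For every $u\in G$ and every neighborhood $V$ of $x_u$,
there is a cylinder $I\ni u$ such that $x_v\in V$ for all $v\in G\cap I$ with
$v\geq u$.
\end{lem}

\begin{proof}
If $v\in G$, then every cylinder containing $v$ has points greater than $v$. It
follows that $v\in\Sh(x_v)$. Now choose a basic neighborhood $U$ of $x_u$ with
$\cl(U)\subseteq V$, and a cylinder $I\ni u$ such that $x^{-1}(U)$ is comeager
in $J=\{v\in I:v>u\}$. By Lemma \ref{lem:closure}, $x_v\in\cl(U)$ for all
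$v\in G\cap J$.
\end{proof}

\begin{prop}\label{prop:sorg}
If there is a left-closed or right-closed Cantor family, then $X$ contains a
copy of the Sorgenfrey line or a discrete subspace of cardinality $\cc$.
\end{prop}

\begin{proof}
Exchanging the digits $0$ and $1$ reverses the order, so we may assume that the
family $x$ is left-closed. If it has a right-closed subfamily, we obtain a
discrete subspace of cardinality $\cc$. Otherwise, by Lemma \ref{lem:sides}, the
set $G$ of Lemma \ref{lem:rightcont} is comeager.

For a cylinder $I$, let $D_I$ be the set of $u\in G\cap I$ for which some closed
set $F\subseteq X$ satisfies
\[
x_v\in F\text{ for all }v\in G\cap I\text{ with }v\geq u,\qquad
x_v\notin F\text{ for all }v<u.
\]
Every $u\in G$ lies in some $D_I$. Indeed, by regularity $x_u$ has a closed
neighborhood $F$ which omits all $x_v$ with $v<u$, and Lemma
\ref{lem:rightcont} applies to $F$. By the Baire category theorem, some $D_I$ is
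dense in a cylinder $K\subseteq I$. Put $H=G\cap K$.

\medskip
\noindent\textbf{Claim.} For $v\in H$, the sets $x(H\cap[v,w))$, where $w\in H$
and $w>v$, form a neighborhood base at $x_v$ in the subspace $x(H)$.

\smallskip
\noindent\emph{Proof.} The point $v$ is a limit from the right of points of
$H$. So, by Lemma \ref{lem:rightcont}, every neighborhood of $x_v$ contains one
of these sets. Conversely, let $w\in H$ with $w>v$. The interval $(v,w)$ is a
non-empty open subset of $K$, so it contains some $u\in D_I$. If $F$ is a closed
set witnessing this, then $X\setminus F$ is a neighborhood of $x_v$ which omits
$x_{w'}$ for all $w'\in H$ with $w'\geq w$. Since $x$ is left-closed, a smaller
neighborhood also omits all $x_{w'}$ with $w'<v$. $\square$
\medskip

Let $\varphi:\Ca\to H$ be continuous and strictly increasing, and let $Q$ be the
set of sequences which are not eventually $1$. Every point of $Q$ is a limit
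from the right of points of $Q$. By the Claim, $x\circ\varphi$ embeds $Q$, with
the base of intervals $[v,w)$, into $X$. Binary expansion identifies the ordered
set $Q$ with $[0,1)$, and the subspace $(0,1)$ is a copy of the Sorgenfrey line.
\end{proof}

\section{The main theorems}

\begin{thm}\label{thm:basis}
If $X$ is uncountable, then it contains a copy of the Cantor set, a copy of the
Sorgenfrey line, or a discrete subspace of cardinality $\cc$.
\end{thm}

\begin{proof}
We have $\pi(p)=\pi(q)$ if and only if $(p,b)\in Z\Leftrightarrow(q,b)\in Z$ for
all $b\in B$. This is a coanalytic condition, so by Fact \ref{fact:silver} there
is an injective Cantor family $x$.

If $x$ has a left-closed or right-closed subfamily, apply Proposition
\ref{prop:sorg}. Otherwise, by Lemma \ref{lem:sides}, $x_u$ inhabits both sides
of $u$ for almost all $u$. Lemma \ref{lem:rightcont}, applied on both sides,
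shows that the restriction of $x$ to some comeager set is continuous. That set
contains a Cantor set, on which $x$ is an embedding because $X$ is Hausdorff.
\end{proof}

\subsection{The global theorems}

Theorem \ref{thm:basis} finds one good subspace. We now show that the absence
of discrete and Sorgenfrey subspaces controls the whole of $X$.

\begin{thm}\label{thm:SL}
The following are equivalent:
\begin{enumerate}
\item $X$ has no discrete subspace of cardinality $\cc$.
\item $X$ is hereditarily Lindel\"of.
\item $X$ is hereditarily separable.
\end{enumerate}
\end{thm}

\begin{proof}
An uncountable discrete space is neither Lindel\"of nor separable, so each of
(2) and (3) implies (1).

$(1)\Rightarrow(2)$: Suppose that some subspace has a cover by basic sets with
no countable subcover. By recursion we find $(p_\alpha,b_\alpha)\in Z$,
$\alpha<\omega_1$, such that $\pi(p_\beta)\notin U_{b_\alpha}$ whenever
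$\alpha<\beta$. Apply Lemma \ref{lem:chain} to the Borel relation
\[
\{((p,b),(p',b'))\in Z^2:\pi(p')\notin U_b\}.
\]
We obtain a Cantor family $x$ and a selector $b$ such that
$(s0z,t1z)\notin R_b$ whenever $|s|=|t|$ and $z\in\Ca$.

Let $c$ be given by Proposition \ref{prop:transfer}. Then $R_c$ is not comeager
in any of the sets $[s0]\times[t1]$ with $|s|=|t|$. Every non-empty open subset
of $\Ca\times\Ca$ contains such a set, so the Borel set $R_c$ is meager. This
contradicts Lemma \ref{lem:compare}.

$(1)\Rightarrow(3)$: In a non-separable subspace we can choose $\omega_1$
points, each outside the closure of the earlier ones. This gives
$(p_\alpha,b_\alpha)\in Z$ with $\pi(p_\alpha)\notin U_{b_\beta}$ whenever
$\alpha<\beta$. Lemma \ref{lem:chain} now yields $x$ and $b$ with
$(t1z,s0z)\notin R_b$ whenever $|s|=|t|$ and $z\in\Ca$. We conclude as before,
using the sets $[t1]\times[s0]$.
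\end{proof}

The bound in the next theorem comes from the fact that a pair of parameters can
be ordered in only two ways. It is the counterpart of the observation in
\cite{PR} that a point of the line, having two sides, is a shadow of at most two
other points. The recursive choice of triples is the usual link between the
problems of Gruenhage and Fremlin; see \cite{Gr90,GM}.

\begin{thm}\label{thm:two}
If $X$ has no discrete subspace of cardinality $\cc$, then there is a continuous
map $X\to\R^\omega$ whose fibers have at most two points.
\end{thm}

\begin{proof}
By Theorem \ref{thm:SL}, $X$ is regular and Lindel\"of, hence normal. Suppose
that there is no such map. By recursion on $\alpha<\omega_1$ we choose distinct
points $a_\alpha^0,a_\alpha^1,a_\alpha^2$ and a continuous function
$f_\alpha:X\to\R$, as follows. The countably many functions already chosen define
a map into $\R^\omega$, and we take the three points in one of its fibers. Then we
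take $f_\alpha$ with $f_\alpha(a_\alpha^i)=i$ for $i=0,1,2$.

Let $U_\alpha^i$ be a basic neighborhood of $a_\alpha^i$ on which
$|f_\alpha-i|<1/2$. If $\alpha<\beta$, then $f_\alpha$ is constant on
$\{a_\beta^0,a_\beta^1,a_\beta^2\}$, so $a_\beta^i\in U_\alpha^i$ for at most
one $i$. Hence Lemma \ref{lem:chain} applies to the Borel relation on $Z^3$
which holds between $(p_i,b_i)_{i<3}$ and $(p'_i,b'_i)_{i<3}$ when
$\pi(p'_i)\in U_{b_i}$ for at most one $i$. We obtain Cantor families $x^i$ with
selectors $b^i$, $i=0,1,2$, such that for all $|s|=|t|$ and $z\in\Ca$,
\begin{equation}\label{eq:one}
(s0z,t1z)\in R_{b^i}\text{ for at most one }i.
\end{equation}
Let $c^i$ be the selector for $x^i$ which Proposition \ref{prop:transfer}
associates to $b^i$, and put $R_i=R_{c^i}$.

\medskip
\noindent\textbf{Claim.} If $i\neq j$ then $R_i\cap R_j$ is meager.

\smallskip
\noindent\emph{Proof.} Otherwise $R_i$ and $R_j$ are both comeager in some
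$[s0]\times[t1]$ with $|s|=|t|$. Then $(s0z,t1z)\in R_{b^i}\cap R_{b^j}$ for
almost all $z$, contrary to \eqref{eq:one}. $\square$
\medskip

Three successive applications of Lemma \ref{lem:compare} give a cylinder $I$
such that each $R_i\cup R_i^{-1}$ is comeager in $I\times I$. So almost every
pair in $I\times I$ belongs, for each of the three indices $i$, to $R_i$ or to
$R_i^{-1}$. But by the Claim, almost every pair belongs to at most one $R_i$ and
to at most one $R_i^{-1}$. This is a contradiction.
\end{proof}

To obtain a network we color pairs consisting of a point and a neighborhood, as
is done for cometrizable spaces in \cite{To89}. There the graph is open. Here it
is only Borel, and Proposition \ref{prop:transfer} makes up the difference.

\begin{thm}\label{thm:network}
The following are equivalent:
\begin{enumerate}
\item $X$ has a countable network.
\item $X\times X$ has no uncountable discrete subspace.
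\item $X$ contains neither a copy of the Sorgenfrey line nor a discrete subspace
of cardinality $\cc$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Countable networks pass to finite products and to
subspaces, and a discrete space with a countable network is countable.

$(2)\Rightarrow(3)$: The space $X$ embeds in its square, and the antidiagonal is
discrete in the square of the Sorgenfrey line.

$(3)\Rightarrow(1)$: Define a Borel graph on $Z$ by joining $(p,b)$ and
$(p',b')$ if
\[
\pi(p')\notin U_b\quad\text{or}\quad\pi(p)\notin U_{b'}.
\]
Suppose first that $Z$ is a union of independent sets $Z_n$, $n<\omega$, and put
$N_n=\{\pi(p):(p,b)\in Z_n\text{ for some }b\}$. If $\pi(p)\in U_b$, then $(p,b)$
lies in some $Z_n$, and $\pi(p)\in N_n\subseteq U_b$. So the sets $N_n$ form a
network.

Otherwise, Fact \ref{fact:G0} gives a Cantor family $x$ and a selector $b$ such
that for all $n$ and $z$,
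\[
(s_n0z,s_n1z)\notin R_b\quad\text{or}\quad(s_n1z,s_n0z)\notin R_b.
\]
Let $c$ be given by Proposition \ref{prop:transfer}. For each $n$, one of the
two alternatives holds for a non-meager set of $z$. Hence $R_c$ fails to be
comeager in $[s_n0]\times[s_n1]$ or in $[s_n1]\times[s_n0]$. Every cylinder $I$
contains some $[s_n]$, so the Borel set
\[
R=\{(u,v):v\in\dom c,\ x_u\notin U_{c(v)}\}
\]
is non-meager in every $I\times I$. If $\varphi$ is given by Lemma
\ref{lem:fusion}, then $x\circ\varphi$ is a left-closed Cantor family. By
Proposition \ref{prop:sorg}, this contradicts (3).
\end{proof}

This completes the proof of the Main theorem. For compact spaces it answers
Fremlin's question, and also the question of Kat\v{e}tov \cite{Katetov} on
hereditarily normal squares.

\begin{cor}
Let $X$ be a compact Hausdorff space with a Borel base.
\begin{enumerate}
\item If $X$ is perfectly normal, then it has a continuous, at most two-to-one
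map onto a compact metric space.
\item If $X\times X$ is hereditarily normal, then $X$ is metrizable.
\end{enumerate}
\end{cor}

\begin{proof}
A perfectly normal compact space is hereditarily Lindel\"of, so (1) follows from
Theorem \ref{thm:two}. By \cite{Katetov}, a compact Hausdorff space with a
hereditarily normal square is perfectly normal. Thus in (2), $X$ has no
uncountable discrete subspace. It contains no Sorgenfrey line either, since the
square of that line is not normal. By Theorem \ref{thm:network}, $X$ has a
countable network, and a compact Hausdorff space with a countable network is
metrizable.
\end{proof}

\subsection{Arbitrary spaces under determinacy}\label{sub:AD}

In this subsection we work in ZF, and assume the Axiom of Determinacy and
$V=L(\R)$. We use the following known consequences; see
\cite{Kanamori,Jackson} for background.

\begin{fact}\label{fact:AD}
\leavevmode
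\begin{enumerate}
\item Dependent Choice holds \cite{KechrisDC}, and every subset of a Polish space
has the Baire property.
\item Every relation on $\Ca$ with domain $\Ca$ contains the graph of a function
with comeager domain. (This is the standard consequence of the determinacy of
unfolded Banach--Mazur games.)
\item There is a definable surjection $F$ from $\mathrm{Ord}\times\Ca$ onto the
universe.
\item Every set can be well-ordered or admits an injection from $\Ca$ (Woodin;
see \cite{CK}).
\item For every coloring of the uncountable subsets of $\omega_1$ with two
colors, there is an uncountable set all of whose uncountable subsets have the
same color (Martin; see \cite{Jackson}).
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:AD}
Assume the Axiom of Determinacy and $V=L(\R)$. Then every uncountable regular
space contains a copy of the Cantor set, a copy of the Sorgenfrey line, or an
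uncountable discrete subspace.
\end{thm}

\begin{proof}
Let $X$ be such a space. By Fact \ref{fact:AD}(4) there are two cases.

\medskip
\noindent\textbf{Case 1.} There is an injection $x:\Ca\to X$.

Regard every open set as basic, and every map $\Ca\to X$ as a Cantor family.
Once $x$ is given, the proof of Theorem \ref{thm:basis} uses only Lemmas
\ref{lem:fusion} and \ref{lem:closure} and Subsection \ref{sub:sides}. These
arguments need no more than Dependent Choice, and the Borel hypothesis enters
only in Lemma \ref{lem:sides}. There it ensures that certain sets have the Baire
property, which is now automatic. It also provides a choice of an element from a
non-empty collection $\mathcal{A}_u$ of open sets, for almost all $u$ in a given
set $D$. To make this choice now, apply Fact \ref{fact:AD}(2) to the relation
\[
\{(u,r):u\notin D,\text{ or }F(\xi,r)\in\mathcal{A}_u\text{ for some ordinal }\xi\}.
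\]
For the resulting $r(u)$, choose $F(\xi,r(u))$ with the least suitable $\xi$. So
the conclusion of Theorem \ref{thm:basis} holds.

\medskip
\noindent\textbf{Case 2.} $X$ can be well-ordered.

Passing to a subspace, we may assume that the underlying set is $\omega_1$.
Suppose that there is no uncountable discrete subspace.

Color an uncountable set $A$ according to whether
$\min A\in\cl(A\setminus\{\min A\})$, and let $H$ be homogeneous, as in Fact
\ref{fact:AD}(5). Two distinct points of $H$ have disjoint neighborhoods, so one
of them, $\alpha$, has a neighborhood $U$ with $H\setminus U$ uncountable. For the
set $\{\alpha\}\cup\{\beta\in H\setminus U:\beta>\alpha\}$ the answer is negative,
so it is negative for all uncountable subsets of $H$. Thus every $\alpha\in H$
has a neighborhood which omits all later points of $H$. By regularity, $\alpha$
has a neighborhood whose closure meets $H$ in a countable set.

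Every uncountable $A\subseteq H$ has a countable initial segment whose closure
contains uncountably many points of $A$. Otherwise we could choose, $\omega_1$
times, the least point of $A$ which is above all points chosen so far and outside
their closure. By the previous paragraph these points would form a discrete
subspace. Let $D(A)$ be the shortest such initial segment.

Now color each uncountable $A\subseteq H$ according to whether
\begin{equation}\label{eq:color}
\min(A\setminus D(A))\in\cl(D(A)),
\end{equation}
and let $H'\subseteq H$ be homogeneous. Put $D=D(H')$ and
$T=(H'\setminus D)\cap\cl(D)$, an uncountable set. Let $U$ be a neighborhood of
$\min T$ with $\cl(U)\cap H$ countable, and put $D'=D\setminus U$. Since
$T\subseteq\cl(D')\cup\cl(U)$, the set $\cl(D')$ contains all but countably many
points of $T$.

Every proper initial segment of $D'$ lies in a proper initial segment of $D$, and
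the closure of the latter meets $H'$ in a countable set. Therefore
$D(D\cup T)=D$ and $D(D'\cup T)=D'$. But $\min T$ belongs to $\cl(D)$ and not to
$\cl(D')$. So \eqref{eq:color} holds for $D\cup T$ and fails for $D'\cup T$,
contrary to the homogeneity of $H'$.
\end{proof}

\subsection{An example}

We return to ZFC. In the o-minimal setting the basis statement holds for all
$T_1$ spaces \cite{AGT}. A familiar space shows that for Borel bases, regularity
cannot be weakened even to the Hausdorff property.

\begin{example}
Give $\Ca$ the base of sets $[s]\setminus\{u_n:n<\omega\}$, where $(u_n)_n$ is an
arbitrary sequence in $\Ca$. This is a Borel base for a Hausdorff topology.

Given any collection of basic sets, keep one of them for each cylinder $[s]$ that
occurs. These cover all but countably many points of the union of the collection.
So the space is hereditarily Lindel\"of, and has no uncountable discrete subspace.
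On the other hand, every countable set is closed, so no uncountable subspace is
separable. In particular the space has no countable network, and contains neither
the Cantor set nor the Sorgenfrey line. Thus parts (1), (2) and (4) of the Main
theorem all fail for it.
\end{example}

\subsection{Concluding comments}\label{sub:final}

\begin{enumerate}
\item None of the three spaces in Theorem \ref{thm:basis} can be omitted, since
each has a Borel base and contains neither of the other two. The number two in
Theorem \ref{thm:two} cannot be lowered, since the split interval is compact,
hereditarily Lindel\"of and not metrizable.

\item The Main theorem applies to regular definable topologies of every dimension
in o-minimal expansions of $(\R,<)$. We do not claim that the map of Theorem
\ref{thm:two} can be chosen definable in the given structure.

\item The parameter spaces in Definition \ref{def:base} may be analytic sets, since
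these are continuous images of Polish spaces. The proofs of parts (2)--(4) use
Fact \ref{fact:G0} and Lemma \ref{lem:chain}, and so depend on more than the Baire
property. We do not know whether these parts hold for all regular spaces under the
hypotheses of Theorem \ref{thm:AD}, with ``uncountable'' in place of ``of
cardinality $\cc$''.
\end{enumerate}

\end{document}
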